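\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oms}{\Omega^{\sharp}}
\newcommand{\sn}{\widehat{\nabla}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Lipschitz Stability\\ for Polyhedral Elastic Inclusions from Partial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aspri, Beretta, Francini, Morassi, Rosset, Sincich and Vessella showed that a polyhedral inclusion in an isotropic elastic body depends Lipschitz continuously on the local Dirichlet-to-Neumann map. We give a short constructive proof of their theorem, based on energy inequalities and on the method of images. It needs no preliminary logarithmic estimate, no deformation of one polyhedron into the other and no shape derivative.
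\end{abstract}

\section{Introduction}

In non-destructive testing, seismic prospecting and elastography one tries to locate a region of different stiffness inside a solid from displacements and tractions recorded on part of its surface; see \cite{BC} for a survey. In the simplest model a body $\Omega\subset\RR^3$ contains an inclusion $D\subset\subset\Omega$, and the two materials have known constant isotropic tensors, $\CC^i$ in $D$ and $\CC^e$ outside. A displacement $\psi$ supported in an open set $\Sigma\subset\partial\Omega$ produces the equilibrium field
\begin{equation}\label{eq:bvp}
\begin{cases}
\dive\big((\CC^e+(\CC^i-\CC^e)\chi_D)\nabla u\big)=0 & \text{in }\Omega,\\
u=\psi & \text{on }\partial\Omega,
\end{cases}
\end{equation}
and the local Dirichlet-to-Neumann map $\Lambda_D^\Sigma$ returns the traction of $u$ on $\Sigma$.

The main theorem of Aspri et al.\ \cite{source} states that, if $D$ ranges over a class of non-degenerate polyhedra and $\CC^i-\CC^e$ has a sign, then $\Lambda_D^\Sigma$ determines $\partial D$ with Lipschitz stability in the Hausdorff distance. Our purpose is to give a simpler proof of this result, which is Theorem~\ref{th:main} below.

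The use of singular solutions to identify an inclusion goes back to Isakov \cite{Isakov}. It was made quantitative by Alessandrini and Di Cristo \cite{ADC} for conductors, and then in \cite{ADCMR} for elastic bodies; see \cite{FMRS} for time-harmonic waves. For general smooth inclusions the resulting rate is logarithmic. Lipschitz estimates were obtained for finitely many unknown coefficients in \cite{AV,BFV,EHMR}, for polygonal conductivity inclusions in \cite{BF,Hanke,Dai}, and for polyhedral ones in \cite{ABFV}. For finite-dimensional analytic families, C\^arstea \cite{Carstea} has deduced from uniqueness alone a H\"older estimate with non-effective constants.

The works on polygons and polyhedra just mentioned all differentiate the measurements with respect to the shape, in line with the scheme of Bacchelli and Vessella \cite{BV}. So does \cite{source}, which contains the only earlier proof of Theorem~\ref{th:main} known to us. There, a rough stability estimate is used to match the vertices of two polyhedra $D_0$ and $D_1$, and a homotopy between them is constructed. The derivative of $\Lambda^\Sigma_D$ along the homotopy is computed, shown to be continuous, rewritten by means of an elastic moment tensor, and bounded from below through Rongved's biphase fundamental solution \cite{Rongved}.

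We keep one part of that strategy: smallness is carried by the three spheres inequality from an augmented domain to a source placed near a face. The rest is replaced by the following four points, where $d=d_H(D_0,D_1)$.

\begin{enumerate}
\item {\em A flat gap of width comparable to $d$}\\
In some ball of fixed radius, which can be reached from $\Sigma$, one polyhedron is a half-space and the other stays at depth at least $cd$ below its boundary (Proposition~\ref{prop:gap}). A gap of order $d^3$ was found by Rondi \cite{Rondi} and used in \cite{ABFV,source}. The linear bound comes from a dilation argument, and this is the only step where it matters that the inclusions are polyhedra.

\item {\em Energy inequalities}\\
Instead of linearizing, we use the inequalities of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ikehata1}; see \cite{AMR} for elasticity. Testing them on singular solutions is the idea of Ikehata's probe method \cite{Ikehata2}, and they also underlie the Lipschitz estimate of \cite{EHMR}.

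\item {\em Energy in a thin layer}\\
The same inequalities show that a layer of width $t$ around the interface carries energy $O(t)$, edges and vertices included (Lemma~\ref{lem:layer}). This is a weak relative of the gradient estimates on Lipschitz interfaces of Escauriaza and Seo \cite{ES}, and its proof by local translations is in the spirit of Savar\'e \cite{Savare}. It puts a factor $d$ in every error term. As in \cite{AV}, a H\"older estimate of unique continuation then yields a Lipschitz bound.

\item {\em An elementary singular solution}\\
A twist about the normal to a flat interface is divergence free and solves a scalar transmission problem. This is the classical decoupling of horizontal shear in layered media, and it lets a single image charge replace Rongved's solution (Lemma~\ref{lem:twist}). Divergence-free fields have also been combined with energy inequalities in \cite{GHP}, for the purpose of reconstruction.
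\end{enumerate}

Apart from the Korn, Poincar\'e and trace inequalities, we quote only two results: the three spheres inequality for the Lam\'e system with constant coefficients, and the connectedness of the inner parallel sets of a Lipschitz domain. No compactness argument is used.

Sections~\ref{sec:notation} and~\ref{sec:result} contain the assumptions and the statement. The gap is found in Section~\ref{sec:geometry}, the analytic estimates are derived in Section~\ref{sec:energy}, and the two are combined in Section~\ref{sec:proof}. An elementary lemma on the faces of a single polyhedron is proved in Section~\ref{sec:appendix}.

\section{Notation and a priori information}\label{sec:notation}

\subsection{Notation}

We write $x=(x',x_n)$ for points of $\RR^n$, $B_r(P)$ for the open ball of $\RR^3$ with center $P$ and radius $r$, and $B_r=B_r(0)$. The Hausdorff distance is $d_H$, and $E\triangle E'$ is the symmetric difference of two sets. For matrices, $A\cdot B=\sum A_{ij}B_{ij}$ and $\widehat A=\frac12(A+A^T)$; thus $\sn u$ is the strain of $u$.

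\begin{definition}[Lipschitz regularity]
A bounded domain $\mathcal O\subset\RR^n$, $n=2,3$, is of Lipschitz class with constants $r_0,M_0$ if every $P\in\partial\mathcal O$ is the origin of a Cartesian system, called the \emph{chart at $P$}, in which $\mathcal O$ coincides with $\{x_n>g(x')\}$ inside the box $[-r_0,r_0]^{n-1}\times[-2M_0r_0,2M_0r_0]$. Here $g(0)=0$ and $g$ has Lipschitz constant at most $M_0$.
\end{definition}

\subsection{A priori information}

\begin{definition}
A \emph{polyhedron} is a set $D\subset\RR^3$, homeomorphic to a closed ball, whose boundary is a finite union of closed simply connected plane polygons with disjoint relative interiors. These are its \emph{faces}. The segments along which two faces meet are the \emph{edges}, and the points where edges meet are the \emph{vertices}.
\end{definition}

Since $\partial D$ is a surface, the relative interior of a face $F$ meets no other face, the relative boundary $\partial F$ is a closed line made of edges, and two edges can only meet at a common endpoint.

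Let $r_0>0$, $M_0\ge1$ and $M_1>1$ be given.

\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*)]
\item\label{H1} \emph{Domain.} $\Omega\subset\RR^3$ is a domain of diameter at most $M_1r_0$. The open set $\Sigma\subset\partial\Omega$ contains a point $P_\Sigma$ with $\dist(P_\Sigma,\partial\Omega\setminus\Sigma)\ge r_0$.

\item\label{H2} \emph{Polyhedral inclusion.} The class $\mathcal P$ consists of the polyhedra $D\subset\Omega$ with the following properties: $\dist(D,\partial\Omega)\ge r_0$; all edges have length at least $r_0$; the domain $\Omega\setminus D$, and the interior of each face within its plane, are of Lipschitz class with constants $r_0,M_0$.

\item\label{H3} \emph{Elastic material.} A constant isotropic tensor $\CC A=2\mu\widehat A+\lambda(\operatorname{tr}A)I_3$ is \emph{strongly convex} if its two eigenvalues on symmetric matrices, $2\mu$ and $2\mu+3\lambda$, are positive. We assume that $\CC^i$ and $\CC^e$ are strongly convex tensors of this form, with moduli $\lambda^i,\mu^i$ and $\lambda^e,\mu^e$, and that
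\begin{equation}\label{eq:mono}
\text{either }\CC^i-\CC^e\text{ or }\CC^e-\CC^i\text{ is strongly convex.}
\end{equation}
\end{enumerate}

For a measurable set $E\subset\Omega$ we put $\CC^E=\CC^e+(\CC^i-\CC^e)\chi_E$ on $\RR^3$. The \emph{a priori data} are $M_0$, $M_1$ and the four moduli. The letters $C$ and $c$ stand for positive constants that depend only on these data and need not be the same at each occurrence. A constant $C_r$ may depend on a parameter $r$ as well.

\begin{remark}
All these hypotheses, including \eqref{eq:mono}, are made in \cite[Theorem 3.1]{source}. It is also assumed there that the dihedral angles and the angles of the faces stay away from $0$, $\pi$ and $2\pi$, and that the Poisson ratios are nonnegative. We shall not need these further conditions.
\end{remark}

\section{Inverse problem formulation and main result}\label{sec:result}

\begin{definition}[The local Dirichlet-to-Neumann map]
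Let $H^{1/2}_{co}(\Sigma)$ be the space of fields in $H^{1/2}(\partial\Omega)$ with support in $\Sigma$. The operator $\Lambda_D^\Sigma$ from this space to its dual is given by the symmetric form
\[
\langle\Lambda_D^\Sigma\psi,\varphi\rangle=\int_\Omega\CC^D\nabla u\cdot\nabla v,
\]
where $u\in H^1(\Omega)$ solves \eqref{eq:bvp} and $v\in H^1(\Omega)$ has trace $\varphi$.
\end{definition}

As in \cite{source}, Sobolev norms are weighted by powers of $r_0$ so that they scale like the $L^\infty$ norm. The operator norm $\|\Lambda\|_*$ is then the supremum of $r_0^{-2}\langle\Lambda\psi,\varphi\rangle$ over all $\psi,\varphi\in H^{1/2}_{co}(\Sigma)$ of norm one.

\begin{theorem}\label{th:main}
Assume \ref{H1}--\ref{H3}. There is a constant $C$, depending only on the a priori data, such that for all $D_0,D_1\in\mathcal P$
\begin{equation}\label{eq:main}
d_H(\partial D_0,\partial D_1)\le Cr_0^2\,\|\Lambda^\Sigma_{D_0}-\Lambda^\Sigma_{D_1}\|_*.
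\end{equation}
\end{theorem}

The inequality is invariant under dilations, so from now on $r_0=1$. We fix two distinct polyhedra $D_0,D_1\in\mathcal P$ and set
\[
d=d_H(D_0,D_1)\in(0,M_1],\qquad \epsilon=\|\Lambda^\Sigma_{D_0}-\Lambda^\Sigma_{D_1}\|_*.
\]

\section{Geometrical results}\label{sec:geometry}

In this section the constants depend only on $M_0$ and $M_1$. We put $L=2M_0$ and $q=1/(4L^2)$.

Let $D\in\mathcal P$ and $P\in\partial D$. In the chart at $P$ we have $D=\{x_3\le g(x')\}$ inside $B_1$, and therefore
\begin{equation}\label{eq:chart}
L^{-1}|x_3-g(x')|\le\dist(x,\partial D)\le|x_3-g(x')|\qquad\text{for }|x|<1/2.
\end{equation}
The analogous bounds hold in the charts of $\partial\Omega$ and in the plane charts of the faces.

For a face $F$, let $\ell_F$ be the affine function that vanishes on $F$ and whose gradient is the outer unit normal to $D$ on $F$. If $F$ meets $B_1(P)$, then $\partial_3\ell_F\ge1/L$ in the chart at $P$. A point outside $D$ and near $P$ lies vertically above a face through $P$. Hence
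\begin{equation}\label{eq:above}
\text{if $w\notin D$ is close enough to $P$, then $\ell_F(w)>0$ for some face $F\ni P$.}
\end{equation}

The proof of the first lemma is given in Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:local}
Let $D\in\mathcal P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x$ belongs to a face $F$ and $0<s\le1$, there is a ball $B_{qs}(P)\subset B_s(x)$, with $P\in F$, in which $D=\{\ell_F\le0\}$.
\item The faces that meet a given ball of radius $q^3$ have a common point.
\end{enumerate}
\end{lemma}

Let $b_j$ be the signed distance from $\partial D_j$, negative inside $D_j$. The second lemma is a variant of \cite[Proposition 2.4]{Rondi}.

\begin{lemma}\label{lem:signed}
There is a constant $K>1$ such that $|b_0-b_1|\le Kd$ in $\RR^3$. In particular $d_H(\partial D_0,\partial D_1)\le Kd$, and every point of $D_0\triangle D_1$ lies within distance $Kd$ of both $\partial D_0$ and $\partial D_1$.
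\end{lemma}

\begin{proof}
If $w\notin D_0$, then $b_1(w)\le\dist(w,D_1)\le b_0(w)+d$. Let $w\in D_0$, and let $P\in\partial D_1$ be nearest to $w$. There is a point $z\notin D_0$ with $|z-P|\le4LM_1d$. Indeed, if $d<1/(4L)$, we take $z=2Ld\,e_3$ in the chart at $P$, for which $\dist(z,D_1)\ge2d$ by \eqref{eq:chart}; otherwise any $z\in\partial\Omega$ will do. Thus $-b_0(w)\le|w-z|\le|b_1(w)|+4LM_1d$. Since $b_1(w)+|b_1(w)|=2\dist(w,D_1)\le2d$, we get $b_1(w)-b_0(w)\le(4LM_1+2)d$. The opposite bound follows by symmetry. The last assertion holds because $b_0b_1\le0$ on $D_0\triangle D_1$.
\end{proof}

We now introduce the augmented domain
\[
\oms=\Omega\cup B_{1/2}(P_\Sigma),
\]
whose regularity will play no role. Let $P_0$ be the point $-\frac14e_3$ of the chart at $P_\Sigma$. By \eqref{eq:chart}, $B_{1/(4L)}(P_0)\subset\oms\setminus\overline\Omega$.

\begin{definition}
A point $y$ is \emph{$r$-accessible outside $E$} if there is a path from $P_0$ to $y$ such that $B_r(z)\subset\oms\setminus E$ for all $z$ on the path. When $E=D_0\cup D_1$ we just say that $y$ is \emph{$r$-accessible}.
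\end{definition}

By \cite[Proposition 5.5]{ARRV} there is $r_1>0$, depending only on $M_0$, such that $\{x\in\mathcal O:\dist(x,\partial\mathcal O)>r\}$ is connected whenever $\mathcal O$ is a domain of Lipschitz class with constants $1,M_0$ and $0<r\le r_1$. We may assume $r_1\le1/(8L)$. We apply this to $\mathcal O=\Omega\setminus D_j$, and join $P_0$ by a segment to the point $\frac14e_3$ of the same chart. It follows that, for $0<r\le r_1$,
\begin{equation}\label{eq:access}
\text{if $B_{2r}(y)\subset\Omega\setminus D_j$, then $y$ is $r$-accessible outside $D_j$.}
\end{equation}

\begin{proposition}[Flat gap]\label{prop:gap}
There is a constant $\rho\in(0,r_1]$ such that, possibly after exchanging $D_0$ and $D_1$, and in suitable Cartesian coordinates,
\begin{equation}\label{eq:gap}
D_0\cap B_\rho=\{x_3\le0\}\cap B_\rho,\qquad D_1\cap B_\rho\subset\{x_3\le-\rho d\},
\end{equation}
and the point $re_3$ is $r$-accessible for every $r\in(0,\rho]$.
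\end{proposition}

\begin{proof}
It is enough to find constants $R\le r_1$ and $c$, and coordinates, such that
\begin{equation}\label{eq:goal}
D_0=\{x_3\le0\}\text{ and }D_1\subset\{x_3\le-cd\}\text{ in }B_R,\qquad \tfrac R2e_3\text{ is $c$-accessible}.
\end{equation}
We can then take $\rho=\min\{c,R/2\}$ and prolong the path down the $x_3$-axis.

We may assume that $\dist(\bar x,D_1)=d$ for some $\bar x\in D_0$. Steps 1 and 2 treat the case $d\le\delta$, where $\delta\le r_1$ is a small constant; the other constants in these two steps do not depend on $\delta$. Step 3 treats the case $d>\delta$.

\medskip\noindent\emph{Step 1. A dilation.}
By Lemma~\ref{lem:signed}, $\dist(\bar x,\partial D_0)\le Kd<q^3$. Let $V$ be a common point of the faces of $D_0$ that meet $B_{q^3}(\bar x)$. We claim that some face $F_1$ of $D_1$ contains a point $p\in B_{2d}(\bar x)$ and satisfies
\begin{equation}\label{eq:V}
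\ell_{F_1}(V)\ge\frac d{2L}.
\end{equation}

For small $t>0$ the point $x_t=\bar x+t(\bar x-V)$ belongs to $D_0$. This is clear if $\bar x$ is an interior point. Otherwise it follows from \eqref{eq:above}, because $\ell_F(x_t)=0$ for every face $F\ni\bar x$. Hence there is $p_1\in D_1$ with $|p_1-x_t|\le d$. In the chart at a point of $\partial D_1$ nearest to $\bar x$, set
\[
W=V-\frac d2e_3,\qquad p_0=\frac{p_1+tW}{1+t}.
\]
Then
\[
|p_0-\bar x|=\frac{|p_1-x_t+t(W-V)|}{1+t}\le\frac{d+td/2}{1+t}<d,
\]
so that $p_0\notin D_1$. Let $p$ be the first point of $D_1$ on the segment from $p_0$ to $p_1$. It lies in $B_{2d}(\bar x)$ if $t$ is small. By \eqref{eq:above}, there is a face $F_1\ni p$ such that $\ell_{F_1}$ is positive somewhere between $p_0$ and $p$. Since $\ell_{F_1}(p)=0$ and $p_0$ lies between $W$ and $p$, we have $\ell_{F_1}(W)>0$. Now $\partial_3\ell_{F_1}\ge1/L$ gives \eqref{eq:V}.

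\medskip\noindent\emph{Step 2. Choice of the ball.}
Lemma~\ref{lem:local}(a), applied at $p\in F_1$ with $s=q^3/2$, gives a ball of radius $q^4/2$ inside $B_{q^3}(\bar x)$ in which $D_1=\{\ell_{F_1}\le0\}$. Its center is within distance $Kd\le q^4/4$ of a point of some face $F_0$ of $D_0$. We apply the lemma again at that point, with $s=q^4/4$. Writing $\sigma=q^5/16$ and $\ell_j=\ell_{F_j}$, we obtain $Q\in F_0$ such that
\[
D_0=\{\ell_0\le0\}\quad\text{and}\quad D_1=\{\ell_1\le0\}\qquad\text{in }B_{4\sigma}(Q)\subset B_{q^3}(\bar x).
\]
By the choice of $V$ we have $V\in F_0$. So the affine function $\ell=\ell_1-\ell_0$ satisfies $\ell(V)\ge d/(2L)$.

Both boundaries pass within distance $Kd<\sigma$ of $Q$, whence $\ell_j=b_j$ in $B_\sigma(Q)$. Therefore $|\ell|\le Kd$ in this ball, and $|\nabla\ell|\le Kd/\sigma$. Next, let $\theta=\sigma/M_1$ and $Q^*=Q+\theta(V-Q)$. Then $|Q^*-Q|\le\sigma$, $Q^*\in\partial D_0$, and
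\[
\ell(Q^*)-(1-\theta)\ell(Q)=\theta\,\ell(V)\ge4c_1d,\qquad c_1=\frac{\theta}{8L}.
\]
Thus $|\ell(Z)|\ge2c_1d$ for $Z=Q$ or for $Z=Q^*$. With $R=\min\{c_1\sigma/(2K),r_1\}$, the gradient bound gives
\[
|\ell_1-\ell_0|\ge c_1d\qquad\text{in }B_{2R}(Z)\subset B_{4\sigma}(Q).
\]

If $K\delta<R$, both $\partial D_0$ and $\partial D_1$ meet $B_R(Z)$. We may therefore exchange the polyhedra, if necessary, so that $\ell_1-\ell_0\ge c_1d$ in $B_{2R}(Z)$. We place the origin at a point of $\partial D_0\cap B_R(Z)$ and choose the axes so that $x_3=\ell_0$. This gives the first part of \eqref{eq:goal}. By \eqref{eq:access}, the point $\frac R2e_3$ is $\frac R4$-accessible outside $D_0$. As $D_1$ lies within distance $d$ of $D_0$, this point is $\frac R8$-accessible if $\delta\le R/8$. We now fix $\delta$.

\medskip\noindent\emph{Step 3. The case $d>\delta$.}
Here $B_\delta(\bar x)\subset\Omega\setminus D_1$, so $\bar x$ is $\frac\delta2$-accessible outside $D_1$. Let $s=\delta/(8L^2)$, and let $z$ be the first point of the corresponding path at distance $s$ from $D_0$. Then $z$ is $s$-accessible and $B_{\delta/2}(z)\subset\oms\setminus D_1$.

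Choose $p\in\partial D_0$ with $|p-z|=s$, and a face $F\ni p$. Lemma~\ref{lem:local}(a) gives a ball $B_R(P)\subset B_s(p)$, with $R=qs$ and $P\in F$, in which $D_0=\{\ell_F\le0\}$. This ball does not meet $D_1$, so it only remains to reach $z^*=P+\frac R2\nabla\ell_F$.

In the chart at $p$, the map $\Psi(x)=(x',x_3-g(x'))$ and its inverse are $L$-Lipschitz. By \eqref{eq:chart}, the segment from $\Psi(z)$ to $\Psi(z^*)$ lies in $\{x_3\ge R/2\}$. Its preimage joins $z$ to $z^*$, stays within distance $L^2s$ of $p$, and, again by \eqref{eq:chart}, keeps distance at least $R/(2L)$ from $D_0$. Its $s$-neighborhood lies in $B_{\delta/2}(z)$, since $(L^2+2)s<\delta/2$. Hence $z^*$ is $\frac R{2L}$-accessible, and \eqref{eq:goal} holds with origin $P$ and $x_3=\ell_F$.
\end{proof}

\section{Energy estimates and singular solutions}\label{sec:energy}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\oms)$. For measurable $E\subset\Omega$, the form
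\[
a_E(u,v)=\int_{\oms}\CC^E\sn u\cdot\sn v
\]
is coercive on $H^1_0(\oms)$, uniformly in $E$, by the first Korn inequality and the Poincar\'e inequality. For $f\in L^2(\oms)$ let $G_Ef\in H^1_0(\oms)$ be the solution of
\[
a_E(G_Ef,v)=(f,v)\qquad\text{for all }v\in H^1_0(\oms).
\]
The operator $G_E$ is self-adjoint on $L^2(\oms)$, it satisfies $\|G_Ef\|_{H^1(\oms)}\le C\|f\|$, and
\begin{equation}\label{eq:J}
J_E(f):=(G_Ef,f)=\max_{v\in H^1_0(\oms)}\big\{2(f,v)-a_E(v,v)\big\}.
\end{equation}

\subsection{Energy in a thin layer}

We begin with the energy inequalities of \cite{KSS,Ikehata1,AMR}, and include their short proof.

\begin{lemma}\label{lem:energy}
Let $E,E'\subset\Omega$ be measurable, $f\in L^2(\oms)$ and $u=G_Ef$. If $X$ is either one of the sets $E\setminus E'$ and $E'\setminus E$, and $Y$ is the other, then
\[
\int_X|\sn u|^2\le C\,|J_E(f)-J_{E'}(f)|+C\int_Y|\sn u|^2.
\]
\end{lemma}

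\begin{proof}
Regard $\mathbb A=\CC^E$ and $\mathbb B=\CC^{E'}$ as operators on symmetric matrices. By \eqref{eq:J} and the equation for $u$,
\[
J_{E'}(f)=\max_v\int_{\oms}\big(2\,\mathbb A\sn u\cdot\sn v-\mathbb B\sn v\cdot\sn v\big).
\]
We bound this from below by taking $v=u$, and from above by maximizing the integrand pointwise in $\sn v$. Subtracting $J_E(f)=a_E(u,u)$, we find
\[
\int_{\oms}(\mathbb A-\mathbb B)\sn u\cdot\sn u\le J_{E'}(f)-J_E(f)\le\int_{\oms}\mathbb A\mathbb B^{-1}(\mathbb A-\mathbb B)\sn u\cdot\sn u.
\]
The tensors in the two integrals vanish outside $E\triangle E'$. Since isotropic tensors commute, \eqref{eq:mono} shows that both are positive definite on one of the sets $X,Y$ and negative definite on the other. If they are positive on $X$ we use the first inequality, and otherwise the second.
\end{proof}

\begin{lemma}\label{lem:layer}
For $D\in\mathcal P$, $f\in L^2(\oms)$ and $t>0$,
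\[
\int_{\{x\in\oms\,:\,\dist(x,\partial D)\le t\}}|\sn G_Df|^2\le Ct\,\|f\|^2.
\]
\end{lemma}

\begin{proof}
Only small $t$ need be considered. The layer is then covered by at most $C$ balls $B_{1/2}(P)$ with $P\in\partial D$, and we work in the chart at one such $P$. Fix $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\eta=1$ in $B_{1/2}$. For small $|s|$, the map $\Phi(x)=x-s\eta(x)e_3$ is a diffeomorphism of $\RR^3$ equal to the identity outside $B_1$. The set $E=\Phi^{-1}(D)$ coincides with $\{x_3\le g(x')+s\eta(x)\}$ in $B_1$ and with $D$ elsewhere. In particular, one of $D$ and $E$ contains the other.

Let $v\in H^1_0(\oms)$. A change of variables and an integration along vertical segments give, respectively,
\[
|a_E(v\circ\Phi,v\circ\Phi)-a_D(v,v)|\le C|s|\,\|\nabla v\|^2,\qquad \|v\circ\Phi-v\|\le C|s|\,\|\nabla v\|.
\]
Using $(G_Df)\circ\Phi$ as a competitor for $J_E(f)$ in \eqref{eq:J}, and $(G_Ef)\circ\Phi^{-1}$ as a competitor for $J_D(f)$, we get $|J_D(f)-J_E(f)|\le C|s|\,\|f\|^2$. Lemma~\ref{lem:energy}, with $Y$ empty, now gives
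\[
\int_{D\triangle E}|\sn G_Df|^2\le C|s|\,\|f\|^2.
\]
By \eqref{eq:chart}, the two sets $D\triangle E$ obtained for $s=\pm2Lt$ cover the part of the layer that lies in $B_{1/2}$.
\end{proof}

\subsection{Propagation of smallness}

The following statement is a special case of \cite[Theorem 5.1]{AM}. Its constants are independent of the radius by scaling.

\begin{lemma}[Three spheres inequality]\label{lem:three}
There are $\beta\in(0,\frac12)$, $\tau\in(0,1)$ and $C$, depending only on $\lambda^e$ and $\mu^e$, such that every solution $u\in H^1(B_r(z))$ of $\dive(\CC^e\nabla u)=0$ satisfies
\[
\|u\|_{L^2(B_{2\beta r}(z))}\le C\,\|u\|_{L^2(B_{\beta r}(z))}^{\tau}\,\|u\|_{L^2(B_r(z))}^{1-\tau}.
\]
\end{lemma}

\begin{proposition}\label{prop:small}
For each $r\in(0,r_1]$ there is $\alpha\in(0,1)$, depending only on $r$ and the a priori data, with the following property. If $y$ is $r$-accessible and $f\in L^2(\oms)$ vanishes outside $B_{\beta r}(y)$, then
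\[
|J_{D_0}(f)-J_{D_1}(f)|\le C_r\,\epsilon^\alpha d^{1-\alpha}\,\|f\|^2.
\]
\end{proposition}

\begin{proof}
Let $S=G_{D_0}-G_{D_1}$, $B=B_{\beta r}(y)$ and $B^0=B_{\beta r}(P_0)\subset\oms\setminus\overline\Omega$.

\medskip\noindent\emph{Step 1. Two bounds for $S$.}
Let $f_0,f_1\in L^2(\oms)$ and $u_j=G_{D_j}f_j$. Then
\begin{equation}\label{eq:identity}
(Sf_0,f_1)=a_{D_1}(u_0,u_1)-a_{D_0}(u_0,u_1)=\int_{D_0\triangle D_1}(\CC^{D_1}-\CC^{D_0})\sn u_0\cdot\sn u_1.
\end{equation}
By Lemmas~\ref{lem:signed} and~\ref{lem:layer},
\begin{equation}\label{eq:thin}
\int_{D_0\triangle D_1}|\sn G_{D_j}f_j|^2\le Cd\,\|f_j\|^2,\qquad j=0,1.
\end{equation}
The Schwarz inequality in \eqref{eq:identity} therefore gives
\begin{equation}\label{eq:global}
\|Sf_0\|\le Cd\,\|f_0\|\qquad\text{for all }f_0\in L^2(\oms).
\end{equation}
Suppose now that $f_0$ and $f_1$ vanish outside $B^0$. Then $\dive(\CC^{D_j}\nabla u_j)=0$ in $\Omega$. Since $u_j\in H^1_0(\oms)$, its trace on $\partial\Omega$ is supported in $\partial\Omega\cap\overline{B_{1/2}(P_\Sigma)}\subset\Sigma$. Thus \eqref{eq:identity} equals $\langle(\Lambda^\Sigma_{D_1}-\Lambda^\Sigma_{D_0})u_0,u_1\rangle$, and the trace inequality in $\Omega$ yields
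\begin{equation}\label{eq:data}
\|Sf_0\|_{L^2(B^0)}\le C\epsilon\,\|f_0\|\qquad\text{if $f_0$ vanishes outside }B^0.
\end{equation}

\medskip\noindent\emph{Step 2. Iteration of the three spheres inequality.}
On the path leading to $y$, choose points $z_0=P_0,z_1,\dots,z_N=y$ with $|z_{k+1}-z_k|\le\beta r$ and with $N$ minimal. The points of even index are more than $\beta r$ apart, so $N\le Cr^{-3}$. By repeating points we may assume that $N\ge1$ depends only on $r$ and the a priori data.

For every $f_0\in L^2(\oms)$ we have $\dive(\CC^e\nabla Sf_0)=0$ in $\oms\setminus(D_0\cup D_1)$, because the sources cancel. We apply Lemma~\ref{lem:three} successively in the balls $B_r(z_k)$, noting that $B_{\beta r}(z_{k+1})\subset B_{2\beta r}(z_k)$. With \eqref{eq:global} and $\gamma=\tau^N$, we obtain
\begin{equation}\label{eq:chain}
\|Sf_0\|_{L^2(B)}\le C_r\,\|Sf_0\|_{L^2(B^0)}^{\gamma}\,\big(d\,\|f_0\|\big)^{1-\gamma}.
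\end{equation}
By \eqref{eq:data} and \eqref{eq:chain}, $S$ has norm at most $C_r\epsilon^\gamma d^{1-\gamma}$ from $L^2(B^0)$ to $L^2(B)$. Being self-adjoint, it has the same norm from $L^2(B)$ to $L^2(B^0)$. Inserting this bound in \eqref{eq:chain} with $f_0=f$, we find
\[
\|Sf\|_{L^2(B)}\le C_r\,\epsilon^{\gamma^2}d^{1-\gamma^2}\|f\|.
\]
Since $J_{D_0}(f)-J_{D_1}(f)=(Sf,f)$, the proposition follows with $\alpha=\gamma^2$.
\end{proof}

\subsection{Construction of a singular solution}

From now on we use the labels, the coordinates and the constant $\rho$ of Proposition~\ref{prop:gap}.

\begin{lemma}\label{lem:twist}
Let $0<r\le\rho/8$ and $y=re_3$. There are $f,\widetilde f\in L^2(\oms)$ with
\[
\supp f\subset B_{\beta r}(y),\qquad\|f\|\le C_r,\qquad\|\widetilde f\|\le C,
\]
such that $U=G_{D_0}(f+\widetilde f)$ vanishes outside $B_\rho$ and
\begin{equation}\label{eq:strain}
|\sn U(x)|\ge c\,\frac{|x'|}{|x-y|^4}\qquad\text{in }B_{\rho/2}\cap\{x_3<0\}.
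\end{equation}
The constants $C$ and $c$ do not depend on $r$.
\end{lemma}

\begin{proof}
Let $\mu=\mu^e$ for $x_3>0$ and $\mu=\mu^i$ for $x_3\le0$; this is the shear modulus of $\CC^{D_0}$ in $B_\rho$. Fix $\Gamma\in C^\infty(\RR^3)$ with $\Gamma(x)=1/|x|$ for $|x|\ge\beta/2$, and set
\[
h(x)=\frac1r\,\Gamma\Big(\frac{x-y}r\Big)+\frac{\kappa}{\sqrt{|x'|^2+(r+|x_3|)^2}},\qquad\kappa=\frac{\mu^e-\mu^i}{\mu^e+\mu^i}.
\]
The function $h$ is continuous, smooth in each closed half-space, and harmonic off $\{x_3=0\}\cup\overline{B_{\beta r/2}(y)}$. Moreover $\mu\,\partial_3h$ has no jump across $\{x_3=0\}$, because $\mu^e(1-\kappa)=\mu^i(1+\kappa)$.

Fix a radial function $\zeta\in C_c^\infty(B_\rho)$ equal to $1$ in $B_{\rho/2}$, and let $H=\zeta h$. Since $\partial_3\zeta=0$ on $\{x_3=0\}$, the flux $\mu\,\partial_3H$ has no jump either. Hence the distribution $\dive(\mu\nabla H)$ is the function $\mu\Delta H$, computed separately in the two half-spaces. We define
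\[
U=\nabla^\perp H,\qquad\nabla^\perp=(\partial_2,-\partial_1,0).
\]
Only derivatives tangential to the interface occur, so $U$ is Lipschitz continuous, with compact support in $B_\rho$. As $\dive U=0$, we have $\CC^{D_0}\nabla U=\mu(\nabla U+\nabla U^T)$. As $U_3=0$ and $\mu$ depends only on $x_3$, we also have $\sum_j\partial_j(\mu\,\partial_kU_j)=0$ for each $k$, in the sense of distributions. Therefore
\[
\dive(\CC^{D_0}\nabla U)=\nabla^\perp\dive(\mu\nabla H)=\mu\,\nabla^\perp\Delta H.
\]
The right-hand side is a bounded function that vanishes outside the disjoint sets $\overline{B_{\beta r/2}(y)}$ and $B_\rho\setminus B_{\rho/2}$. Let $-f$ and $-\widetilde f$ be its restrictions to these two sets, extended by zero. Clearly $\|f\|\le C_r$. On the second set the distance from $\pm y$ is at least $3\rho/8$, so $h$ and its derivatives up to order three are bounded there independently of $r$. Hence $\|\widetilde f\|\le C$.

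Finally, in $B_{\rho/2}\cap\{x_3<0\}$ we have $H=(1+\kappa)/|x-y|$, and so
\[
U=(1+\kappa)\,\frac{e_3\times x}{|x-y|^3},\qquad|\sn U|=\frac{3(1+\kappa)}{\sqrt2}\,\frac{|x'|}{|x-y|^4}.
\]
Since $1+\kappa>0$, this proves \eqref{eq:strain}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $0<r\le\rho/8$, and take $y$, $f$, $\widetilde f$ and $U$ from Lemma~\ref{lem:twist}. We estimate the energy of $U$ in $X=D_0\setminus D_1$ from both sides.

By \eqref{eq:gap} and $d\le M_1$, the set $X\cap B_{\rho/2}$ contains the ring
\[
\{\,r<|x'|<2r,\ -rd/M_1<x_3<0\,\}.
\]
The ring has volume $3\pi r^3d/M_1$, and $|x-y|\le3r$ on it. Thus \eqref{eq:strain} gives
\begin{equation}\label{eq:lower}
\int_X|\sn U|^2\ge c\,d\,r^{-3}.
\end{equation}

Write $U=u+w$, with $u=G_{D_0}f$ and $w=G_{D_0}\widetilde f$. By \eqref{eq:gap}, the set $Y=D_1\setminus D_0$ does not meet $B_\rho$, so $\sn u=-\sn w$ almost everywhere in $Y$. Lemma~\ref{lem:energy} then yields
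\[
\int_X|\sn U|^2\le2\int_X|\sn u|^2+2\int_X|\sn w|^2\le C\,|J_{D_0}(f)-J_{D_1}(f)|+C\int_{D_0\triangle D_1}|\sn w|^2.
\]
The point $y$ is $r$-accessible, so Proposition~\ref{prop:small} bounds the first term on the right. The second is at most $Cd\,\|\widetilde f\|^2\le Cd$ by \eqref{eq:thin}. Together with \eqref{eq:lower}, this gives
\[
c\,d\,r^{-3}\le C_r\,\epsilon^\alpha d^{1-\alpha}+Cd,
\]
where $c$ and $C$ do not depend on $r$. We fix $r$, in terms of the a priori data only, so that $cr^{-3}\ge C+1$. Then $d\le C_r\epsilon^\alpha d^{1-\alpha}$, that is, $d\le C_r^{1/\alpha}\epsilon$. By Lemma~\ref{lem:signed} we have $d_H(\partial D_0,\partial D_1)\le Kd$, and \eqref{eq:main} follows.
\end{proof}

\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Both parts rest on the following observation.

\medskip\noindent\emph{Claim. Let $V\in\partial D$ and $0<t\le1$. If each face containing $V$ coincides in $B_t(V)$ with a cone of apex $V$, then no other face meets $B_{t/L}(V)$.}

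\medskip
Indeed, the faces containing $V$ form a neighborhood of $V$ in $\partial D$. In the chart at $V$, every ray from the origin of the $x'$-plane therefore starts in the projection of one of them. By the hypothesis and the bound on the slope of $g$, it stays in that projection for a length at least $t/L$. So these faces cover $\partial D\cap B_{t/L}(V)$. Any other face meeting this ball would overlap them in a set of positive area, which is impossible.

\medskip
(a) The face $F$ contains a disc of radius $s/(4L)$ whose center $P$ is within distance $3s/4$ of $x$. If $\dist(x,\partial F)\ge s/2$, take $P=x$. Otherwise take $P=\frac s4e_2$ in the plane chart at a point of $\partial F$ nearest to $x$, and use \eqref{eq:chart}. By the Claim with $t=s/(4L)$, the only face that meets $B_{qs}(P)$ is $F$. Hence $D=\{\ell_F\le0\}$ in this ball, which lies in $B_s(x)$ since $q<1/4$.

\medskip
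(b) Consider a point $V\in\partial D$ and a number $t\in(0,1]$ in one of three situations:
\begin{enumerate}[label=(\roman*)]
\item $V$ is a vertex and $t=1$;
\item $V$ lies on an edge, at distance at least $t$ from all vertices;
\item $V$ is at distance at least $t$ from all edges.
\end{enumerate}
Each face $F\ni V$ then coincides in $B_{t/L}(V)$ with a cone of apex $V$. This is obvious in case (iii). In cases (i) and (ii), two segments of $\partial F$ of length $t$ issue from $V$, and in the plane chart at $V$ they make up the whole graph over $|x_1|<t/L$. By the Claim, every face that meets $B_{t/L^2}(V)=B_{4qt}(V)$ contains $V$.

Now let a ball of radius $q^3$ contain a point $x\in\partial D$, so that it lies in $B_{2q^3}(x)$. If there is a vertex $V$ within distance $2q$ of $x$, we use (i). If there is none, but a point $V$ of an edge is within distance $2q^2$ of $x$, we use (ii) with $t=q$. In the remaining case we use (iii) with $V=x$ and $t=2q^2$. Each time $B_{2q^3}(x)\subset B_{4qt}(V)$, so all the faces that meet the given ball contain $V$.
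\end{proof}

\end{document}
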